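# Critical conductivity of strongly correlated lattice bosons at rational and irrational magnetic flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** A magnetic field changes the conductivity of lattice bosons at the Mott transition, but this change has been calculated only for rational flux. We determine the critical conductivity of the Gaussian theory of the Bose Hubbard model for every real flux $f$, keeping all transitions within the Hofstadter spectrum. It equals $q$ times the zero-field value for every $f=p/q$, and it is infinite for every irrational $f$. The critical resistivity is therefore Thomae's function of the flux. In the self-consistent rotor theory we prove that the critical hopping grows at least as $(\ln q)^2$ and that the Mott gap never closes at irrational flux. For the full interacting model we obtain the exact optical line shape in the limit of small hopping, at any flux. At $f=1/6$ it shows absorption at the on-site interaction energy, where the intraband theory predicts none.

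## I. Introduction

The Bose Hubbard model (BHM) describes the Mott insulator–superfluid transition in Josephson junction arrays and in optical lattices. In two dimensions the conductivity at the tip of a Mott lobe is expected to be universal [1]. Without a field, the Gaussian theory gives $\sigma^*=\pi\sigma_Q/8$, where $\sigma_Q=(e^*)^2/2\pi\hbar$ and $e^*$ is the boson charge [2].

A flux $f$ per plaquette changes this number. Granato and Kosterlitz obtained $2\sigma^*$ at $f=1/2$ and suggested $q\sigma^*$ for low-order rationals $p/q$ [3]. Monte Carlo results at $f=1/2$ and $1/3$ [4] and measurements on arrays [5] roughly support these ratios. Sajna, Polak and Micnas [6] derived $q\sigma^*$ for general $p/q$. They kept only intraband transitions, assumed isotropic band minima, and left open a possible dependence on $p$. They also predicted that the Mott insulator does not absorb at the interaction energy $U$ when $q$ is even.

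Interband transitions were later included by Grygiel, Patucha and Zaleski, who found that they dominate the optical response [7]. Sajna treated them for two-band lattices [8], and the Hall response was studied in Ref. [9]. These calculations use a magnetic Brillouin zone, which does not exist at irrational flux. To our knowledge, the critical conductivity at irrational flux has not been determined. The closest result concerns free fermions, for which numerics at the golden-mean flux indicate a conductivity diverging at low frequency near the band centre [10].

In this work we show that, for every real $f$, the critical resistivity is

$$
\rho_c(f)=\frac1{\sigma^*}\times\begin{cases}1/q,& f=p/q\ \text{in lowest terms},\\ 0,& f\ \text{irrational}.\end{cases}\tag{1}
$$

The first line confirms the law of Ref. [6] without its additional assumptions. The second line cannot be obtained by letting $q\to\infty$ in the first, because the frequency window in which the rational law holds shrinks to zero. We derive it from an uncertainty relation at the bottom of the Hofstadter spectrum.

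Equation (1) is an exact statement about the Gaussian action used in Ref. [6]. That action omits the quartic vertex, which at $f=0$ lowers the critical conductivity by about 9% [11], and which may change the order of the transition in a field. We make no claim about the interacting critical point. Our result on the optical line shape (Theorem 1), by contrast, concerns the full Hamiltonian.

Section II defines the model. Section III gives the Kubo formula at arbitrary flux and applies it to the optical and critical conductivity. Section IV is a summary, and the longer proofs are in the Appendix.

## II. Model

We set $\hbar$ and the lattice constant to one and work at zero temperature. On the square lattice,

$$
H=J\sum_{ij}h_{ij}b_i^\dagger b_j+\sum_i\Big[\frac U2n_i(n_i-1)-\mu n_i\Big].\tag{2}
$$

Here $h_{ij}=-e^{iA_{ij}}$ for nearest neighbours, and the phases add up to $2\pi f$ around each plaquette. We take $n_0-1<\mu/U<n_0$ with an integer $n_0\ge1$. In the Landau gauge, $h$ decomposes into the Harper chains

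$$
(h_\theta\psi)_j=-\psi_{j+1}-\psi_{j-1}-2\cos(\theta+2\pi fj)\psi_j,\qquad \theta=k_y .\tag{3}
$$

Let $E_0$ be the bottom of the spectrum of $h$. The lattice is bipartite, so the spectrum lies in $[E_0,-E_0]\subset[-4,4]$.

As in Ref. [12], we replace momentum integrals by the trace per site $\tau$, and momentum derivatives by $\partial_aA=-i[x_a,A]$. Then $\tau(\partial_aA)=0$. The current matrix elements define measures $m_{ab}$ through

$$
\int F(E)\,G(E')\,dm_{ab}=\tau\big[\partial_ah\,F(h)\,\partial_bh\,G(h)\big].\tag{4}
$$

Exchanging $E$ and $E'$ turns $m_{ab}$ into $m_{ba}=\overline{m_{ab}}$. The measure $m_{xx}$ is positive, with total mass 2. Rotation by $\pi/2$ gives $m_{yy}=m_{xx}$ and $m_{yx}=-m_{xy}$, so $m_{xy}$ is purely imaginary.

For $f=p/q$, the operator $h$ reduces to $q\times q$ matrices $h(\mathbf k)$ on the magnetic zone $|k_x|\le\pi/q$, $|k_y|\le\pi$. Then $m_{xx}$ gives the weight $|\langle\beta|\partial_xh|\alpha\rangle|^2d^2k/4\pi^2$ to the pair of eigenvalues $E_\alpha(\mathbf k),E_\beta(\mathbf k)$. We use Chambers' relation [13],

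$$
\det[h(\mathbf k)-E]=P(E)-2\cos qk_x-2\cos qk_y,\tag{5}
$$

where the polynomial $P$ is independent of $\mathbf k$ and tends to $+\infty$ as $E\to-\infty$.

The Gaussian strong-coupling action [6,14] has the propagator $\mathcal G_\nu=[G_0^{-1}(i\nu)-Jh]^{-1}$, with

$$
G_0(i\nu)=\frac{n_0+1}{i\nu+\mu-Un_0}-\frac{n_0}{i\nu+\mu-U(n_0-1)} .
$$

Put $W=2U\sqrt{n_0(n_0+1)}$ and define $t(E)>0$ by $W\cosh t=(2n_0+1)U+JE$. At the spectral value $E$ of $h$,

$$
\mathcal G_\nu=\frac1{2\sinh t}\left[\frac{e^{t}}{i\nu-E^+}-\frac{e^{-t}}{i\nu-E^-}\right],\qquad E^\pm=\frac W2e^{\pm t}-\mu-U .\tag{6}
$$

Inside the lobe, $E^-(E_0)<0<E^+(E_0)$. The optical gap is $\Delta=W\sinh t(E_0)$, and it closes at the tip. Since $\cosh t(E_0)+\cosh t(-E_0)\le3/\sqrt2$, we have $0<t<1/2$ on the whole spectrum.

## III. Conductivity in a magnetic field

We add a weak uniform vector potential to the Peierls phases and expand $\mathrm{Tr}\ln(-\mathcal G^{-1})$ to second order. For $\omega>0$ this gives

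$$
\sigma_{ab}(i\omega)=-\frac{\sigma_Q}{\omega}\int d\nu\;\tau\big[J\,\partial_a\partial_bh\,\mathcal G_\nu+J^2\,\partial_ah\,\mathcal G_{\nu+\omega}\,\partial_bh\,\mathcal G_\nu\big].
$$

Because $\tau[\partial_b(\partial_ah\,\mathcal G_\nu)]=0$, the first term cancels the $\omega=0$ value of the second. The remaining frequency integral pairs a particle pole with a hole pole. The energy and weight of the pair are

$$
\Omega=E^+(E)-E^-(E')=We^{(t-t')/2}\sinh\frac{t+t'}2,\qquad w=\frac{e^{t-t'}}{4\sinh t\,\sinh t'},\tag{7}
$$

where $t'=t(E')$. We obtain

$$
\sigma_{ab}(i\omega)=4\pi\sigma_QJ^2\,\mathrm{Re}\int\frac{w\,dm_{ab}}{\Omega(\omega+i\Omega)},\tag{8}
$$

and, on the real axis,

$$
\mathrm{Re}\,\sigma_{xx}(\omega)=\frac{2\pi^2\sigma_QJ^2}{\omega}\int w\,\delta(\omega-\Omega)\,dm_{xx}.\tag{9}
$$

These formulas hold for every real $f$. At rational flux, Eq. (9) is a sum over pairs of bands of the kind used in Refs. [7,8]. Its terms with $\alpha=\beta$ form the Kubo formula of Ref. [6].

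### A. Optical conductivity in the BHM

#### 1. The exact line shape

For small $J/U$ we have $w\to n_0(n_0+1)$ and $\Omega\simeq U+J[(n_0+1)E+n_0E']$. We first show that in this limit Eq. (9) becomes exact.

Consider the Hamiltonian (2) in an open $L\times L$ box, with no cutoff on the occupation numbers. Let $\Psi$ be a ground state of definite particle number, with energy $E_{\rm gs}$. Put $\hat v=\sum_{ij}(\partial_xh)_{ij}b_i^\dagger b_j$. The exact conductivity is

$$
\mathrm{Re}\,\sigma^{\rm BHM}_{xx}(\omega)=\frac{2\pi^2\sigma_QJ^2}{L^2\omega}\langle\Psi|\hat v\,\delta(\omega-H+E_{\rm gs})\,\hat v|\Psi\rangle .
$$

**Theorem 1.** *Fix a real $f$ and the ratio $\mu/U$. For every continuous function $F$ of compact support,*

$$
\frac U{J^2}\int F\Big(\frac{\omega-U}J\Big)\mathrm{Re}\,\sigma^{\rm BHM}_{xx}(\omega)\,d\omega\;\longrightarrow\;2\pi^2\sigma_Q\,n_0(n_0+1)\int F\big[(n_0+1)E+n_0E'\big]\,dm_{xx}\tag{10}
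$$

*as $J/U\to0$ and $L\to\infty$, in either order or jointly.*

The proof is in Appendix A. The description by one particle–hole pair is familiar from perturbation theory without a field [15,16]. Here it is controlled in the thermodynamic limit, and the hard-core repulsion within the pair drops out at every flux.

#### 2. Interband absorption

Theorem 1 shows how much the intraband formula omits. By Eq. (5), each $E_\alpha$ is monotonic in $k_x$ on either half of the magnetic zone. Also $|\partial_xE_\alpha|\le2$. Hence

$$
\sum_\alpha\int\frac{d^2k}{4\pi^2}(\partial_xE_\alpha)^2\le\frac{2B}\pi,
$$

where $B$ is the total width of the $q$ bands. Last proved that $B<8e/q$ [17]. Since $m_{xx}$ has mass 2, intraband transitions carry less than a fraction $7/q$ of the line shape (10).

Interband transitions also change the behavior at $\omega=U$. For even $q$ the intraband absorption vanishes there, because only the Dirac points contribute [6]. According to Eq. (10), however, any pair of bands with $(n_0+1)E_\alpha+n_0E_\beta=0$ contributes, unless a selection rule forbids it. Appendix B shows that there is no such rule.

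**Lemma 1.** *Let $f=p/q$ with $q\ge2$, and let $\sin qk_x\sin qk_y\neq0$. For any two eigenvectors of $h(\mathbf k)$, the elements $\langle\beta|\partial_xh|\alpha\rangle$ and $\langle\beta|\partial_yh|\alpha\rangle$ do not both vanish.*

Take $n_0=1$ and $f=1/6$. The bands solve

$$
E^6-12E^4+24E^2-4=\xi,\qquad \xi=2\cos6k_x+2\cos6k_y .
$$

At $\xi=-4$ the two largest values of $E^2$ are $6\pm2\sqrt3$, and their ratio is below 4. At $\xi=4$ they are $5+\sqrt{21}$ and $2$, and their ratio is above 4. Thus $2E_\alpha+E_\beta=0$ for some $\xi$ in $(-4,4)$.

This value of $\xi$ is reached at a point with $k_x=k_y$, where Lemma 1 applies. Near that point the bands are smooth, so the set $|2E_\alpha+E_\beta|\le\eta$ contains a strip of width proportional to $\eta$. Because $m_{xx}=(m_{xx}+m_{yy})/2$, the limiting weight in the window $|\omega-U|\le\eta J$ is at least a positive constant times $\eta$, for small $\eta$. The Mott insulator therefore absorbs at $\omega=U$ although $q$ is even.

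### B. Connection to experiment

Phase modulation of an optical lattice measures $\mathrm{Re}\,\sigma_{xx}$ through the energy absorption rate [15], and Ref. [6] proposed it as a test of the behavior at $\omega=U$. For $n_0=1$ and $f=1/2$ or $1/4$, the condition $2E_\alpha+E_\beta=0$ holds only at the Dirac points, so the predicted dip survives. Comparing $f=1/4$ with $f=1/6$ deep in the first lobe would distinguish the intraband theory from Eq. (10).

### C. Critical conductivity at the tip of the lobe

#### 1. The uniform field

As in Monte Carlo work [4,11], we extract the critical value at imaginary frequency,

$$
\sigma_{xx}(i\omega)=\frac2\pi\int_0^\infty\frac{\omega\,\mathrm{Re}\,\sigma_{xx}(\omega')}{\omega'^2+\omega^2}\,d\omega' .\tag{11}
$$

This average is a smooth function even when the absorption is a singular measure.

Define $u=2W\sinh(t/2)$ and $c^2=2WJ$. Then

$$
u^2=u_0^2+c^2(E-E_0),\qquad u_0=\Delta/\cosh[t(E_0)/2].
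$$

At the tip, $u_0/\Delta\to1$ and $c$ has a positive limit. With $u'=u(E')$ and $\bar u=(u+u')/2$, Eq. (8) becomes

$$
\sigma_{xx}(i\omega)=2\sigma^*c^4\int\frac{\chi\,\omega\;dm_{xx}}{u\,u'\,\bar u\,(\bar u^2+\omega^2)} .\tag{12}
$$

To bound the factor $\chi$, note that $W\sinh t=u\cosh(t/2)$, and that $\Omega e^{-(t-t')/2}/\bar u$ lies between $\cosh(t/2)$ and $\cosh(t'/2)$. It follows that

$$
\tfrac12<e^{-1/4}\,[\cosh(1/4)]^{-5}\le\chi\le e^{1/4},
$$

and that $\chi\to1$ as $t,t'\to0$. We write $\lambda=(u_0^2+\omega^2)^{1/2}$.

**Theorem 2.** *In the Gaussian theory, approach the tip from inside the lobe, with $\Delta\to0$, $\omega\to0$ and $\omega/\Delta\to z\in(0,\infty]$.*

*(a) If $f=p/q$ in lowest terms, then $\sigma_{xy}(i\omega)\to0$ and*

$$
\sigma_{xx}(i\omega)\to q\,\sigma^*\,\Sigma(z),\qquad \Sigma(z)=\frac2\pi\Big[\Big(1+\frac1{z^2}\Big)\arctan z-\frac1z\Big].\tag{13}
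$$

*(b) If $f$ is irrational, then $\sigma_{xx}(i\omega)\to\infty$. More precisely, let $f$ be any real number and $q$ the denominator of any convergent of its continued fraction. Whenever $\lambda<c$,*

$$
\sigma_{xx}(i\omega)\ge q\,\sigma^*\,\frac\omega\lambda\left[\frac1{176}-\frac q{\ln(c/\lambda)}\right].\tag{14}
$$

The critical value corresponds to $z=\infty$, where $\Sigma=1$. The conductivity tensor is $\sigma_{xx}$ times the identity plus a real antisymmetric part, so its inverse has norm at most $1/\sigma_{xx}$. Theorem 2 thus gives Eq. (1), with a vanishing Hall resistivity.

*Proof of (a).* The matrix $h(\mathbf 0)$ is irreducible and has nonpositive off-diagonal entries. By the Perron–Frobenius theorem its lowest eigenvalue is simple. By Eq. (5), this eigenvalue is the smallest solution of $P(E)=4$, and no $h(\mathbf k)$ has a lower one. It therefore equals $E_0$, and $P'(E_0)<0$.

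The value $E_0$ is reached exactly where $\cos qk_x=\cos qk_y=1$, that is, at $q$ points of the magnetic zone. Measuring $\mathbf k$ from any of them, Eq. (5) gives

$$
E_1(\mathbf k)=E_0+\gamma|\mathbf k|^2+O(|\mathbf k|^4),\qquad\gamma=q^2/|P'(E_0)| .
$$

All minima are thus nondegenerate and isotropic, for every $p$.

Fix small discs around the minima. The variable $u$ stays bounded away from zero outside the discs, and also in all higher bands. In the lowest band inside a disc, $u$ is at least a constant times $|\mathbf k|$. The terms of Eq. (12) with at most one such low state therefore contribute at most $C\omega(1+\int d^2k/|\mathbf k|)=O(\omega)$.

In the remaining intraband term, substitute $\mathbf K=c\sqrt\gamma\,\mathbf k/\omega$. Then $u/\omega\to y=(z^{-2}+K^2)^{1/2}$, and the integrand is bounded by $C/[K(1+K^2)]$. By dominated convergence, each disc contributes

$$
2\sigma^*\int\frac{d^2K}{\pi^2}\frac{K_x^2}{y^3(1+y^2)}=\frac{2\sigma^*}\pi\int_{1/z}^\infty\frac{1-(zy)^{-2}}{1+y^2}\,dy=\sigma^*\Sigma(z).\tag{15}
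$$

For the Hall part, Eq. (8) gives $\sigma_{xy}\propto\int w\,(\Omega^2+\omega^2)^{-1}\,\mathrm{Im}\,dm_{xy}$. This vanishes at $\omega=0$, because $w/\Omega^2$ is symmetric in $E,E'$ by Eq. (7), while $\mathrm{Im}\,m_{xy}$ is antisymmetric. Only interband pairs enter $\mathrm{Im}\,m_{xy}$. For these, $\Omega$ is bounded below and $w$ has at worst an integrable $1/|\mathbf k|$ singularity. Subtracting the value at $\omega=0$ gives $\sigma_{xy}=O(\omega^2)$. ∎

At irrational flux there are no band minima to count. We work instead with the normalized resolvent at the spectral edge. For $s>0$ define

$$
R=\frac s{h-E_0+s},\qquad \mathcal N=\tau(R^2),\qquad D=\tau[(\partial_xR)^2]=\tau[(\partial_yR)^2].\tag{16}
$$

The number $\mathcal N$ measures the density of states within about $s$ of the edge, and $D$ measures their spatial spread. The key step is that both cannot be small.

**Lemma 2 (uncertainty relation).** *For every real $f$, every denominator $q$ of a convergent of $f$, and every $s>0$,*

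$$
q\,\mathcal N+\frac Dq\ge\frac1{176}.\tag{17}
$$

We also need to know that few states lie close to the edge.

**Lemma 3.** *Let $\ell(s)=\tau\ln(h-E_0+s)$. For every real $f$ and $s>0$, one has $\ell(s)\ge2\,\mathrm{arsinh}(\sqrt s/2)$. For $s<1$, one has $\mathcal N\le\tau(R)\le\ln5/\ln(1/s)$.*

These lemmas are proved in Appendices C and D.

*Proof of (b).* Choose $s=\lambda^2/c^2$, so that $R=\lambda^2/(u^2+\omega^2)$. From $\partial_xR=-s^{-1}R\,\partial_xh\,R$ we get

$$
D=\int\frac{c^4\lambda^4\;dm_{xx}}{(u^2+\omega^2)^2(u'^2+\omega^2)^2}.
$$

For $u\ge u'\ge u_0$,

$$
u\,\bar u\,(\bar u^2+\omega^2)\le(u^2+\omega^2)^2,\qquad u'\lambda^3\le(u'^2+\omega^2)^2 .
$$

The case $u<u'$ is symmetric. Inserting these bounds and $\chi\ge1/2$ in Eq. (12) gives $\sigma_{xx}(i\omega)\ge\sigma^*(\omega/\lambda)D$.

Lemma 2 gives $D\ge q(1/176-q\mathcal N)$, and Lemma 3 gives $\mathcal N\le1/\ln(c/\lambda)$. This proves Eq. (14). At fixed $q$ it implies

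$$
\liminf\sigma_{xx}(i\omega)\ge\frac{q\,\sigma^*}{176\sqrt{1+z^{-2}}}.
$$

An irrational $f$ has convergents with arbitrarily large $q$, so the limit is infinite. ∎

Table I compares the result with earlier work.

| $f$ | Monte Carlo [4], as quoted in [6] | Intraband formula [6] | Theorem 2 |
|---|---|---|---|
| $1/2$ | 1.82 | 2 | 2 |
| $1/3$ | 2.91 | 3 | 3 |
| $p/q$ | – | $q$ (isotropy assumed) | $q$ |
| irrational | – | – | $\infty$ |

*Table I. Critical conductivity divided by its zero-field value.*

The constants in Eq. (14) are not optimized, but part (a) shows that its linear growth with $q$ is the best possible. If $f$ has bounded partial quotients, as the golden mean does, we may take the largest denominator below $\ln(c/\lambda)/352$. The conductivity then grows at least as $\ln(c/\lambda)$. We have not determined the exact rate.

The divergence comes from absorption at low real frequencies. To see this, fix $\omega_1>0$ and set $\omega=u_0$ in Eq. (12). The marginals of $m_{xx}$ are at most four times the density of states, since $\|\partial_xh\|\le2$. Pairs with $\Omega\ge\omega_1$ therefore contribute at most $C\tau(u_0/u)\le C\tau(R)^{1/2}$, with $s=u_0^2/c^2$. This tends to zero by Lemma 3. Since the kernel in Eq. (11) decreases with $\omega'$ and has unit integral, every irrational flux satisfies

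$$
\sup_{0<\omega\le\omega_1}\frac1\omega\int_0^\omega\mathrm{Re}\,\sigma_{xx}(\omega')\,d\omega'\to\infty\qquad(\Delta\to0).
$$

#### 2. The uniform field with a staggered potential

Reference [6] also adds a potential $2\delta(-1)^{i_x}$ to the matrix $h$. It reports the critical value $\sigma^*$ for $\delta>0$, both at $f=0$ and at $f=1/2$. The lowest bands are, respectively,

$$
-2\cos k_y-2\sqrt{\cos^2k_x+\delta^2},\qquad -2\sqrt{\cos^2k_x+(\cos k_y-\delta)^2}.
$$

Each has a single minimum, of the form $\gamma_xk_x^2+\gamma_yk_y^2$, but it is anisotropic. The ratio $\gamma_y/\gamma_x$ is $\sqrt{1+\delta^2}$ at $f=0$ and $1+\delta$ at $f=1/2$. The derivation of Eq. (15) applies with the two momenta rescaled separately, and gives

$$
\sigma_{xx}=\sigma^*\sqrt{\gamma_x/\gamma_y},\qquad\sigma_{yy}=\sigma^*\sqrt{\gamma_y/\gamma_x}.
$$

Only the geometric mean equals $\sigma^*$. Each component varies with $\delta$.

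#### 3. Self-consistent fluctuations

The Gaussian theory neglects the effect of fluctuations on the gap. The spherical version of the quantum rotor model includes it, and has been used to locate the transition at rational flux [18]. At integer filling its Lagrangian is $|\dot\psi|^2/2U+n_0J\,\psi^\dagger h\psi$, with a multiplier enforcing $\langle|\psi_i|^2\rangle=1$.

The propagator is $2U/(\nu^2+u^2/4)$, where now $u^2=\Delta^2+c^2(E-E_0)$ and $c^2=8n_0JU$. The conductivity is given by Eq. (12) with $\chi=1$, so the proof of Theorem 2 applies to this model as $\lambda/c\to0$. The constraint reads $2U\tau(1/u)=1$. It has a solution with $\Delta>0$ exactly when

$$
\frac{n_0J}U<\frac{I(f)^2}2,\qquad I(f)=\tau\big[(h-E_0)^{-1/2}\big].
$$

**Theorem 3.** *For every $p/q$ in lowest terms, $I(p/q)\ge\pi^{-1}\ln q$. For every irrational $f$, $I(f)=\infty$. Thus the spherical model has $(n_0J/U)_c\ge(\ln q)^2/2\pi^2$ at flux $p/q$, and it is gapped for all $J/U$ at irrational flux.*

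*Proof.* The identity $\int_0^\infty\ln(1+y^2/\epsilon)\,y^{-2}dy=\pi/\sqrt\epsilon$ gives

$$
\pi I=\int_0^\infty\frac{\ell(y^2)-\ell(0)}{y^2}\,dy,
$$

with a nonnegative integrand. For $f=p/q$, Eq. (5) shows that $q\,\ell(0)$ is the zone average of $\ln(4-2\cos qk_x-2\cos qk_y)$. By Jensen's inequality it is at most $\ln4$. We restrict the integral to $y\ge1/q$, use Lemma 3, and integrate by parts:

$$
\pi I\ge\int_{1/q}^\infty\frac{2\,\mathrm{arsinh}(y/2)}{y^2}\,dy-\ln4\ \ge\ \mathrm{arsinh}(2q)-\ln4\ \ge\ \ln q .
$$

For irrational $f$, the Thouless formula [19] identifies $\ell(0)$ with the Lyapunov exponent of the chain (3) at energy $E_0$. This exponent vanishes on the whole spectrum for every irrational $f$ [20]. Hence $\ell(0)=0$, and the last estimate holds for every $q$. ∎

At irrational flux the constraint gives $\Delta/c\to0$ only as $J/U\to\infty$. The divergence of Theorem 2(b) takes place in that limit. A loss of condensation through zero-point motion is also known, by a different mechanism, for continuum vortex lattices [21].

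## IV. Summary

We have determined the Gaussian critical conductivity of the Bose Hubbard model for every real flux, with all transitions included. The critical resistivity is Thomae's function: it is proportional to $1/q$ at $f=p/q$, independently of $p$, and it vanishes at irrational $f$. In the self-consistent rotor theory, the transition moves to infinite hopping as the flux becomes incommensurate.

For the full Hamiltonian at small $J/U$, the complete Kubo formula gives the exact limiting line shape. Intraband transitions carry less than $7/q$ of its weight, and the predicted absence of absorption at $\omega=U$ for even $q$ fails at $f=1/6$. The effect of the quartic vertex on Eq. (1) remains open.

## Appendix

### A. Proof of Theorem 1

Set $U=1$ and $J\le1$, and write $H=H_0+J\hat T$. Let $|0\rangle$ have $n_0$ bosons on every site, and shift the energy so that $H_0|0\rangle=0$. Every site with $n_i\ne n_0$ then costs at least a fixed positive energy. All estimates below are uniform in $L$.

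Call $A=\sum_iA_i$ *extensive* if each $A_i$ acts within a fixed distance of $i$, conserves the particle number in that region, and is bounded by a fixed polynomial in this number. Commutators of extensive operators are extensive. So are the Fourier components

$$
A^{(m)}=\int_0^{2\pi}\frac{dy}{2\pi}\,e^{-imy}\,e^{iyH_0}Ae^{-iyH_0},\qquad[H_0,A^{(m)}]=mA^{(m)} .
$$

The same holds for $\mathcal SA=\sum_{m\neq1}A^{(m)}/(m-1)$, which is an average over $y$ with a bounded sawtooth weight.

#### 1. Static averages

Let $M_k=L^{-2}\sum_i\langle(1+n_i)^k\rangle$, with averages taken in $\Psi$. Since $\Psi$ is a ground state in Fock space, $\langle B^\dagger[H,B]\rangle\ge0$ for $B=n_i^kb_i$. Explicitly,

$$
\langle n_i(n_i-1)^{2k}(n_i-1-\mu)\rangle\le J\langle B^\dagger[\hat T,B]\rangle .
$$

The right side has degree $4k+2$ in the boson operators on $i$ and its neighbours. Summing over $i$ and using Hölder's inequality gives

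$$
M_{2k+2}\le C_kM_{2k+1}\le C_kM_{2k+2}^{(2k+1)/(2k+2)} .
$$

Hence every $M_k$ is bounded.

The variational bound $\langle H\rangle\le\langle0|H|0\rangle=0$ now gives $\langle H_0\rangle\le CJL^2$. The mean fraction of sites with $n_i\ne n_0$ is therefore $O(J)$. Let $\Pi_i$ project on occupation $n_0$ throughout the support of $A_i$. Then $\Pi_iA_i\Pi_i=\langle0|A_i|0\rangle\Pi_i$. We bound the terms containing $1-\Pi_i$ by the Cauchy–Schwarz inequality and obtain, for every extensive $A$,

$$
L^{-2}\langle A\rangle=L^{-2}\langle0|A|0\rangle+O(\sqrt J).\tag{A1}
$$

#### 2. Reduction to commutators

Put $\hat K=H-E_{\rm gs}\ge0$. On two copies of the particle-number sector of $\Psi$, define

$$
\Phi(A)=L^{-1}\big(\hat K^{1/2}A\Psi,\ \overline{\hat K^{1/2}A^\dagger\Psi}\big),\qquad\mathcal L=\hat K\oplus(-\overline{\hat K}),
$$

where the bar denotes complex conjugation. The map $\Phi$ is linear, $\mathcal L$ is self-adjoint, and

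$$
\mathcal L\Phi(A)=\Phi([H,A]),\qquad\langle\Phi(A),\Phi(B)\rangle=L^{-2}\big\langle[A^\dagger,[H,B]]\big\rangle .
$$

For extensive $A$ and $B$ the double commutator is extensive. Thus $\|\Phi(A)\|$ is bounded, and Eq. (A1) gives

$$
\langle\Phi(A),\Phi(B)\rangle=L^{-2}\langle0|A^\dagger H_0B+BH_0A^\dagger|0\rangle+O(\sqrt J).\tag{A2}
$$

If $A=A^{(1)}$ and $B=B^{(1)}$, then $A^\dagger|0\rangle=0$, and the leading term is $L^{-2}\langle0|A^\dagger B|0\rangle$.

Let $Q=(\mathcal L-1)/J$. For small $J$, the left side of Eq. (10) equals

$$
2\pi^2\sigma_Q\langle\Phi(\hat v),\mathcal L^{-2}F(Q)\Phi(\hat v)\rangle .
$$

On the range of $F(Q)$ we have $\mathcal L=1+O(J)$. The Hermitian operator $\hat v-\hat v^{(1)}-\hat v^{(-1)}$ annihilates $|0\rangle$, so its image under $\Phi$ tends to zero by Eq. (A2). Moreover,

$$
(\mathcal L+1)\Phi(\hat v^{(-1)})=J\Phi([\hat T,\hat v^{(-1)}])=O(J),
$$

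so $F(Q)\Phi(\hat v^{(-1)})\to0$. It remains to find the limiting spectral measure of $Q$ in the vector $\Phi(\hat v^{(1)})$.

#### 3. Effective evolution

For an extensive $A=A^{(1)}$, put $\mathcal MA=[\hat T^{(0)},A]=[\hat T,A]^{(1)}$. As in the expansion of Harris and Lange [22], we dress $A$ to $A'=A-J\mathcal S[\hat T,A]$. Direct calculation gives

$$
[H,A']-A'=J\mathcal MA-J^2[\hat T,\mathcal S[\hat T,A]].
$$

Hence $\Phi(A')=\Phi(A)+O(J)$ and $Q\Phi(A')=\Phi(\mathcal MA)+O(J)$. For bounded $y$ it follows that

$$
e^{iyQ}\Phi(A)=\Phi(A)+i\int_0^ye^{iy'Q}\Phi(\mathcal MA)\,dy'+O(J).
$$

Iterating a fixed number $n$ of times, we get

$$
\Big\|e^{iyQ}\Phi(A)-\sum_{k<n}\frac{(iy)^k}{k!}\Phi(\mathcal M^kA)\Big\|\le\frac{|y|^n}{n!}\|\Phi(\mathcal M^nA)\|+O(J).\tag{A3}
$$

Since $\hat T^{(0)}|0\rangle=0$, we also have $(\mathcal M^kA)|0\rangle=(\hat T^{(0)})^kA|0\rangle$.

#### 4. The pair problem

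At mean filling $n_0$, the states with $H_0=1$ are $\sum_{i\ne j}\psi_{ij}b_i^\dagger b_j|0\rangle$. Their squared norm is $n_0(n_0+1)\mathrm{Tr}\,\psi^\dagger\psi$. The operator $\hat T^{(0)}$ maps the matrix $\psi$ to

$$
(n_0+1)\,h\psi+n_0\,\psi h
$$

with the diagonal deleted. The deletion is the hard-core constraint. This map has norm at most $4(2n_0+1)$.

The state $\hat v^{(1)}|0\rangle$ corresponds to $\psi=\partial_xh$. Away from the boundary, magnetic translation invariance shows that every diagonal element of $h^k\,\partial_xh\,h^l$ equals

$$
\tau(h^{k+l}\partial_xh)=\frac{\tau[\partial_x(h^{k+l+1})]}{k+l+1}=0 .
$$

At any fixed order, the constraint therefore acts only near the boundary. Equations (A2) and (4) give, for $A=\hat v^{(1)}$,

$$
\langle\Phi(A),\Phi(\mathcal M^kA)\rangle=n_0(n_0+1)\int[(n_0+1)E+n_0E']^k\,dm_{xx}+O(L^{-1}+\sqrt J).
$$

Likewise, $\limsup\|\Phi(\mathcal M^nA)\|\le C[4(2n_0+1)]^n$. In Eq. (A3) we take $J\to0$ and $L\to\infty$, and then $n\to\infty$. The Fourier transform of the spectral measure converges to that of the measure in Eq. (10). Lévy's continuity theorem completes the proof. ∎

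### B. Proof of Lemma 1

Write $h(\mathbf k)=-(X+X^{-1}+Y+Y^{-1})$, where $XY=\zeta YX$, $\zeta=e^{2\pi ip/q}$, $X^q=e^{iqk_x}$ and $Y^q=e^{iqk_y}$. Put $F_{j,l}=\langle\beta|X^jY^l|\alpha\rangle$. Acting with $h$ to the left and to the right gives

$$
\begin{aligned}
-E_\beta F_{j,l}&=F_{j+1,l}+F_{j-1,l}+\zeta^{-j}F_{j,l+1}+\zeta^{j}F_{j,l-1},\\
-E_\alpha F_{j,l}&=\zeta^{-l}F_{j+1,l}+\zeta^{l}F_{j-1,l}+F_{j,l+1}+F_{j,l-1}.
\end{aligned}
$$

The odd part $O_{j,l}=F_{j,l}-F_{-j,-l}$ obeys the same equations. Suppose that both current matrix elements vanish. Then $O=0$ for $|j|+|l|\le1$.

The equations at $(1,0)$ give $O_{1,1}=\zeta O_{1,-1}$, and those at $(0,1)$ give $O_{1,1}=-\zeta O_{1,-1}$. Both values vanish, and then so do $O_{2,0}$ and $O_{0,2}$.

Now suppose that $O=0$ for $|j|+|l|\le d$, where $2\le d<q$. At an off-axis point with $|j|+|l|=d$, the equations form a homogeneous system for its two outer neighbours. The determinant is $1-\zeta^{\pm d}\neq0$. So $O$ vanishes at all off-axis points of the next shell, and the equations on the axes give the four remaining points. By induction, $O=0$ for $|j|+|l|\le q$.

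For $|l|\le j\le q/2$ we therefore have

$$
F_{j,l}=e^{iqk_x}F_{j-q,l}=e^{iqk_x}F_{q-j,-l}=e^{2iqk_x}F_{-j,-l}=e^{2iqk_x}F_{j,l}.
$$

Since $\sin qk_x\ne0$, this forces $F_{j,l}=F_{-j,-l}=0$. The same argument in the $y$ direction covers the remaining points with $|j|,|l|\le q/2$. The corresponding operators $X^jY^l$ span all $q\times q$ matrices, including $|\beta\rangle\langle\alpha|$. This is a contradiction. ∎

### C. Proof of Lemma 2

Let $R_\theta=s(h_\theta-E_0+s)^{-1}$, and put $R_n(\theta)=R_\theta(0,n)$. The kernel is real and symmetric, and

$$
R_\theta(j,j+n)=R_n(\theta+2\pi fj).
$$

For fixed $s$, both $R_n$ and its derivative $R_n'$ decay exponentially in $|n|$, so all sums below converge uniformly.

In this section $\langle\cdot\rangle$ denotes the average over $\theta$, and $\|F\|_2^2=\langle F^2\rangle$. Then

$$
\mathcal N=\sum_n\|R_n\|_2^2,\qquad D=\sum_nn^2\|R_n\|_2^2=\sum_n\|R_n'\|_2^2,
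$$

and all these norms are even in $n$. We introduce the weight of one row and the weight crossing one site:

$$
r(\theta)=\sum_nR_n(\theta)^2,\qquad g(\theta)=\sum_{j\le0\le l}R_\theta(j,l)^2=\sum_{n\ge0}\sum_{j=0}^nR_n(\theta-2\pi fj)^2 .
$$

The Cauchy–Schwarz inequality gives

$$
\begin{aligned}
\langle r\rangle&=\mathcal N,&\langle|r'|\rangle&\le2\sqrt{\mathcal ND},\\
\langle g\rangle&\le\mathcal N+\tfrac12\sqrt{\mathcal ND},\qquad&\langle|g'|\rangle&\le2\sqrt{\mathcal ND}+D .
\end{aligned}\tag{C1}
$$

We will show that $g$ has a peak of fixed height. When $r$ is small, this peak repeats at $q$ separated phases, which forces either the mean or the variation of $g$ to be large.

#### 1. One peak

This step is the criterion of Chisholm, Everitt and Muckenhoupt for Hardy's inequality [23], whose short proof we include. Choose $\theta_0$ so that the spectrum of $h_{\theta_0}$ reaches $E_0$. Then $R_{\theta_0}$ has operator norm 1.

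Below the spectrum, the Green function of a chain factorizes:

$$
R_{\theta_0}(j,l)=\phi_j\psi_l\qquad(j\le l).
$$

Here $\phi$ and $\psi$ are positive solutions decaying to the left and to the right, respectively. Define

$$
S_n^-=\sum_{j\le n}\phi_j^2,\qquad S_n^+=\sum_{l\ge n}\psi_l^2,\qquad b^2=\max_\theta g(\theta).
$$

Then $S_n^-S_n^+=g(\theta_0+2\pi fn)\le b^2$. Telescoping the square roots gives

$$
\sum_{j\le l}\frac{\phi_j^2}{\sqrt{S_j^-}}\le2\sqrt{S_l^-}\le\frac{2b}{\sqrt{S_l^+}},\qquad\sum_{l\ge j}\frac{\psi_l^2}{\sqrt{S_l^+}}\le2\sqrt{S_j^+}\le\frac{2b}{\sqrt{S_j^-}} .
$$

By the Schur test with weights $\phi_j/\sqrt{S_j^-}$ and $\psi_l/\sqrt{S_l^+}$, the triangular part $j\le l$ of $R_{\theta_0}$ has norm at most $2b$. The full positive kernel is bounded entrywise by this part plus its transpose. Hence $1\le4b$, and there is a phase $\theta_*$ with $g(\theta_*)\ge1/16$.

#### 2. Repetition of the peak

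Moving the crossed site from 0 to 1 removes from $g$ only the entries with $l=0$. Therefore

$$
g(\theta+2\pi f)\ge g(\theta)-r(\theta).
$$

Put $\vartheta_j=\theta_*+2\pi fj$ for $0\le j<q$. Iterating this inequality and averaging over $j$ gives

$$
\frac1{16}\le\frac1q\sum_jg(\vartheta_j)+\sum_jr(\vartheta_j).\tag{C2}
$$

#### 3. Separation of the peaks

Since $q$ is the denominator of a convergent, $jf$ lies at distance at least $1/(2q)$ from the integers for $0<j<q$. The open arcs $I_j$ of length $\pi/q$ centred at the points $\vartheta_j$ are thus disjoint.

We use Gallagher's form of the large sieve [24]. Any smooth periodic $F\ge0$ satisfies

$$
F(\vartheta_j)\le\frac q\pi\int_{I_j}F\,d\theta+\frac12\int_{I_j}|F'|\,d\theta ,
$$

and summing over $j$ gives $\sum_jF(\vartheta_j)\le2q\langle F\rangle+\pi\langle|F'|\rangle$. We apply this to $g$ and $r$ in Eq. (C2), and use Eq. (C1) and $q\ge1$:

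$$
\frac1{16}\le4q\mathcal N+(1+4\pi)\sqrt{\mathcal ND}+\frac{\pi D}q .
$$

Finally, $2\sqrt{\mathcal ND}\le q\mathcal N+D/q$. The right side is therefore at most $11(q\mathcal N+D/q)$, which proves Eq. (17). ∎

### D. Proof of Lemma 3

Put $\kappa=2\,\mathrm{arsinh}(\sqrt s/2)$, so that $2\cosh\kappa=2+s$. First let $f=p/q$. Following Combes and Thomas [25], take the complex momentum $\mathbf k=(iy,0)$ with $0\le y<\kappa$. The Hermitian part of $h(\mathbf k)-E_0+s$ is at least $s-2(\cosh y-1)>0$, so this matrix is invertible.

By Eq. (5), its determinant is $P(E_0-s)-2\cosh qy-2$. This is positive at $y=0$ and cannot vanish for $y<\kappa$. Hence $P(E_0-s)\ge2+2\cosh q\kappa$. Averaging over real momenta,

$$
\ell(s)=\frac1q\big\langle\ln[P(E_0-s)-2\cos qk_x-2\cos qk_y]\big\rangle_{\mathbf k}\ge\frac1q\big\langle\ln[2\cosh q\kappa-2\cos qk_x]\big\rangle_{\mathbf k}=\kappa .
$$

The edge $E_0$ is continuous in $f$ [26], and each moment $\tau(h^n)$ is a trigonometric polynomial in $f$. At fixed $s>0$, the function $\ell(s)$ is therefore continuous in $f$, and the bound extends to irrational flux.

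The second claim follows as in Craig and Simon's argument [27]. The quantity $\tau(R)=s\,\ell'(s)$ increases with $s$. For $s<1$,

$$
\tau(R)\ln\frac1s\le\ell(1)-\ell(s)\le\ell(1)\le\ln\tau(h-E_0+1)\le\ln5 .
$$

Here we used $\ell(s)\ge0$, Jensen's inequality and $\tau(h)=0$. Since $0\le R\le1$, we also have $\mathcal N\le\tau(R)$. ∎
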